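\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tU}{\widetilde{\mathbf U}}
\newcommand{\tUi}{\widetilde{\mathbf U}^{\imath}}
\newcommand{\tH}{\widetilde{\mathcal H}}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\tpsi}{\widetilde{\psi}}
\newcommand{\tk}{\widetilde{k}}
\newcommand{\bfk}{\mathbf k}
\newcommand{\sqq}{\mathbf v}
\newcommand{\I}{\mathbb I}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
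\newcommand{\F}{\mathbb F}
\newcommand{\cc}{\mathcal C}
\newcommand{\cf}{\mathcal F}
\newcommand{\cz}{\mathcal Z}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fp}{\mathfrak P}
\newcommand{\fr}{\mathfrak r}
\newcommand{\dbl}{\mathrm{dbl}}
\newcommand{\swa}{\mathrm{swap}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\Eu}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dimv}{\underline{\dim}}

\begin{document}

\title{Quantum symmetric pairs via counting submodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Zhao found closed formulas, in Hall bases, for the embedding $\tUi\to\tU$ of an iquantum group of Dynkin type and for its coproduct $\tUi\to\tUi\otimes\tU$. We prove both formulas by one argument in linear algebra. Each map sends a module $M$ to a sum over the submodules of $M\oplus\varrho M$ that are stable under an operator with scalar square $c$. The value $c=0$ gives the coproduct, and a non-square $c$ gives the embedding. The argument uses neither Green's formula nor iHopf algebras, and it applies to all acyclic iquivers over finite fields of odd order.
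\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Hall algebras of quivers give models for the positive parts of quantum groups, by the work of Ringel \cite{Rin90} and Green \cite{Gr95}. Bridgeland \cite{Br13} reached the Drinfeld double $\tU$ by passing to $2$-periodic complexes; see also \cite{LP21}. Coproducts on Hall algebras of such complexes were studied by Yanagida \cite{Ya13} and by Li and Peng \cite{LiP24}.

The quantum symmetric pairs of Letzter \cite{Let99} and Kolb \cite{Ko14} have a universal form $(\tU,\tUi)$, due to Lu and Wang \cite{LW22}. For a Dynkin quiver $Q$ with an involution $\varrho$, they identified $\tUi$ with an iHall algebra $\tH(Q,\varrho)$. Two copies of $Q$, with the involution exchanging them, give $\tU\cong\tH(Q^{\dbl},\swa)$.

Lu and Zhao \cite[Theorems 4.11 and 4.14]{LZ25} computed the homomorphisms
\[
\tO:\tH(Q,\varrho)\to\tH(Q^{\dbl},\swa),\qquad
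\tD:\tH(Q,\varrho)\to\tH(Q,\varrho)\otimes\tH(Q^{\dbl},\swa)
\]
that correspond to the inclusion $\tUi\subset\tU$ and to the coproduct. Their proof, the only one we know, starts from Green's Hopf algebra and its pairing. It identifies both Hall algebras with iHopf algebras, and imports from \cite{CLPRW} two homomorphisms and the existence of a certain functional $\chi$. It then determines $\chi$ by a recursion along an admissible ordering of the positive roots.

The purpose of this paper is to prove these two theorems directly; they appear below as Theorem \ref{thm:main}. Fix $c\in\F_q$. For a representation $M$ of $Q$, let $W$ run over the submodules of $M\oplus\varrho M$ that are stable under
\[
J(m,m')=(m',cm).
\]
The first projection $W\to M$ is a $2$-periodic complex. We show that the formulas of Lu and Zhao are the expansions of
\begin{alignat*}{2}
\tO([M])&=\sum_W \sqq^{\frac12\ell(W)}\,[W\to M]&\qquad&\text{for $c$ a non-square},\\
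\tD([M])&=\sum_W\,[W,J]\otimes[W\to M]&&\text{for $c=0$}.
\end{alignat*}
Here $\sqq=\sqrt q$, and $\ell(W)$ is the dimension of the part of $W$ at the $\varrho$-fixed vertices.

That both sums are multiplicative is Proposition \ref{prop:key}. Its proof consists of a bijection between block triangular matrices, and the fact that a linear map on $W$ extends to $M\oplus\varrho M$. No identity between Euler forms has to be checked. The values of $\chi$ turn out to count solutions of $j^2=c$, up to a power of $\sqq$, and we find their number without induction.

Only this last count and the passage to the generic algebras need $Q$ to be Dynkin. We therefore obtain $\tD$ for all acyclic iquivers, and $\tO$ for all acyclic iquivers when $q$ is odd (Theorem \ref{thm:finite}). Such an extension was anticipated in \cite[Remark 4.13]{LZ25}.

We use no result of \cite{LZ25} or \cite{CLPRW}. Our input is the basic theory of iHall algebras, which is needed to state the theorems, and Gabriel's theorem. Some of the ideas have well-known precedents. Splitting a submodule of an extension into a submodule of each end term is the mechanism of the Caldero--Chapoton formula \cite{CC06} and of the Hall algebra characters of Berenstein and Rupel \cite{BR15}. Lemma \ref{lem:weights}(b) is a form of Reineke's integration map \cite{Re03}. The description of modules over iquiver algebras as twisted complexes follows Lu and Ruan \cite{LR24}.

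Sections \ref{sec:QG} and \ref{sec:iHall} fix the notation and collect the background on iquantum groups and iHall algebras. The proofs of the main results are in Section \ref{sec:main}. Section \ref{sec:integral} records the consequence for integral forms.

\section{Quantum groups and {\rm i}quantum groups}
\label{sec:QG}

Let $(c_{ij})_{i,j\in\I}$ be a Cartan matrix of type ADE, with simple roots $\alpha_i\in\Z^\I$ and positive roots $\Phi^+$. The $\Q(v^{\frac12})$-algebra $\tU$ has generators $E_i,F_i$ and commuting invertible generators $K_i,K_i'$. The relations are the quantum Serre relations for the $E_i$ and for the $F_i$, together with
\begin{gather*}
[E_i,F_j]=\delta_{ij}(v^{-1}-v)(K_i-K_i'),\qquad
K_iE_j=v^{c_{ij}}E_jK_i,\qquad K_iF_j=v^{-c_{ij}}F_jK_i,\\
K_i'E_j=v^{-c_{ij}}E_jK_i',\qquad K_i'F_j=v^{c_{ij}}F_jK_i'.
\end{gather*}
Its coproduct $\Delta$ makes $K_i,K_i'$ group-like, and
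\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=1\otimes F_i+F_i\otimes K_i'.
\]

For an involution $\varrho$ of the Dynkin diagram, $\tUi$ is the subalgebra generated by
\begin{equation}\label{eq:B}
B_i=F_i+E_{\varrho i}K_i',\qquad \tk_i^{\pm1}=(K_iK'_{\varrho i})^{\pm1}\qquad(i\in\I).
\end{equation}
We write $\imath:\tUi\to\tU$ for the inclusion. From the definitions,
\begin{equation}\label{eq:DB}
\Delta(B_i)=1\otimes F_i+B_i\otimes K_i'+\tk_{\varrho i}\otimes E_{\varrho i}K_i',\qquad
\Delta(\tk_i)=\tk_i\otimes K_iK'_{\varrho i}.
\end{equation}

\section{{\rm i}Quivers and {\rm i}Hall algebras}
\label{sec:iHall}

\subsection{iQuivers and complexes}

Let $\bfk=\F_q$ and $\sqq=\sqrt q$. An \emph{iquiver} $(Q,\varrho)$ is a finite quiver without oriented cycles, together with an automorphism $\varrho$ such that $\varrho^2=\mathrm{Id}$. Its vertex set is $\I$, and its arrows are written $h:s(h)\to t(h)$. Put
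\[
\I_0=\{i\in\I\mid\varrho i=i\},\qquad \ell(\alpha)=\sum_{i\in\I_0}d_i\quad\text{for }\alpha=(d_i)\in\Z^\I.
\]

A \emph{module} is a finite-dimensional $\I$-graded space $M$ with linear maps $x_h:M_{s(h)}\to M_{t(h)}$. The module $\varrho M$ is the same space with $(\varrho M)_i=M_{\varrho i}$ and with $h$ acting by $x_{\varrho h}$. So $M$ and $\varrho M$ have the same submodules. A \emph{twisted map} $M\to N$ is a homomorphism $M\to\varrho N$, regarded as a linear map from $M$ to $N$. For graded spaces $X,Y$, set
\[
C^0(X,Y)=\bigoplus_i\Hom_\bfk(X_i,Y_i),\qquad C^1(X,Y)=\bigoplus_h\Hom_\bfk(X_{s(h)},Y_{t(h)}),
\]
\[
\Eu{X,Y}=\dim C^0(X,Y)-\dim C^1(X,Y),\qquad n(X,Y)=\dim C^0(X,Y)+\dim C^1(X,Y).
\]
Thus $\Eu{\cdot,\cdot}$ is the Euler form of $Q$. It is $\varrho$-invariant, and $(\cdot,\cdot)$ denotes its symmetrization. Inside these forms, inside $\ell$, and in subscripts of $\K$, a module stands for its dimension vector.

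For $c\in\bfk$, let $\cc_c$ be the category of pairs $(X,J)$, where $X$ is a module and $J:X\to X$ is a twisted map with $J^2=c$. The objects of $\cc_0$ are the modules over the iquiver algebra of \cite{LW22}. We call them \emph{complexes} and usually write $d$ for $J$. A module is viewed as a complex with $d=0$. The \emph{homology} and the \emph{rank vector} of a complex are
\[
H(M)=\ker d/dM,\qquad \rk M=\dimv(M/\ker d).
\]
Note that $\dimv dM=\varrho\rk M$. Let $\K_i$ be the two-dimensional acyclic complex with rank vector $\alpha_i$. If
\begin{equation}\label{eq:ses}
0\to K\to L\to M\to0
\end{equation}
is an exact sequence of complexes with $K$ acyclic, then the snake lemma gives
\begin{equation}\label{eq:additive}
H(L)\cong H(M),\qquad \rk L=\rk K+\rk M.
\end{equation}

Let $Q^{\dbl}=Q\sqcup Q^\diamond$ consist of two copies of $Q$, exchanged by $\swa$. A complex for $(Q^{\dbl},\swa)$ is a $2$-periodic complex. That is, it is a graded sum $W\oplus M^\diamond$ with homomorphisms $\pi:W\to M$ and $\gamma:M\to W$ such that $\pi\gamma=0$ and $\gamma\pi=0$.

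\subsection{iHall algebras}

For $X,Y\in\cc_c$, let $Z(X,Y)$ be the set of objects of $\cc_c$ on the graded space $Y\oplus X$ whose structure maps have the form
\begin{equation}\label{eq:blocks}
x_h=\begin{pmatrix}x_h^Y&y_h\\0&x_h^X\end{pmatrix},\qquad
J=\begin{pmatrix}J_Y&e\\0&J_X\end{pmatrix}.
\end{equation}
The conditions on $(y,e)$ are linear, so $Z(X,Y)$ is a vector space. There is the usual exact sequence
\[
0\to\Hom_{\cc_c}(X,Y)\to C^0(X,Y)\to Z(X,Y)\to\Ext^1_{\cc_c}(X,Y)\to0.
\]
The twisted Hall algebra of $\cc_0$ has the isomorphism classes of complexes as a $\Q(\sqq^{\frac12})$-basis. Its product is
\begin{equation}\label{eq:product}
[X]*[Y]=\sqq^{\Eu{X,Y}}\sum_{[E]}\frac{|\Ext^1_{\cc_0}(X,Y)_E|}{|\Hom_{\cc_0}(X,Y)|}\,[E]
=\sqq^{-n(X,Y)}\sum_{E\in Z(X,Y)}[E].
\end{equation}
Here the subscript $E$ selects the classes with middle term $E$, and the second equality comes from the exact sequence above.

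The \emph{iHall algebra} $\tH(\bfk Q,\varrho)$ is obtained by imposing $[L]=[K\oplus M]$ for every sequence \eqref{eq:ses} with $K$ acyclic, and then inverting the classes of acyclic complexes. We use the following facts from \cite[\S\S3--4]{LW22}; see also \cite[Proposition B and Theorem C]{LR24}.
\begin{enumerate}
\item A complex is acyclic if and only if its projective dimension is at most one. So the definition above agrees with that of \cite{LW22}.
\item If $K$ is acyclic, then $\dim\Hom_{\cc_0}(M,K)-\dim\Ext^1_{\cc_0}(M,K)=\Eu{M,\varrho\rk K}$.
\item The $[\K_i]$ commute. Let $[\K_\alpha]=\prod_i[\K_i]^{d_i}$ for $\alpha=(d_i)\in\Z^\I$. The products $[M]*[\K_\alpha]$, with $M$ running over the isomorphism classes of modules, form a basis of $\tH(\bfk Q,\varrho)$, the \emph{Hall basis}.
\end{enumerate}
The next lemma is standard. We include a proof to fix the normalization.

\begin{lemma}\label{lem:normal}
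A complex $M$ with homology $H$ and rank vector $\alpha$ has class
\[
[M]=\sqq^{\Eu{H,\varrho\alpha-\alpha}}[H]*[\K_\alpha]\quad\text{in }\tH(\bfk Q,\varrho).
\]
\end{lemma}

\begin{proof}
Let $K$ be acyclic with rank vector $\beta$. Since $\dimv M-\dimv H$ is $\varrho$-invariant, fact (2) gives
\begin{equation}\label{eq:MK}
[M\oplus K]=\sqq^{\Eu{H,\varrho\beta-\beta}}[M]*[K].
\end{equation}
If $K\neq0$, it contains some $\K_i$, located at a sink of its support, and the quotient is acyclic. Hence $[K]=[\K_\beta]$ by \eqref{eq:MK} and induction.

Take a projective resolution $0\to P_1\to P_0\to H\to0$ of modules. The map $P_0\to H$ lifts to $\ker d$, and the resulting map $P_1\to dM$ lifts through $d$. So the complex $P_0\oplus\varrho P_1$ maps quasi-isomorphically to $M$, and also onto $H$. After adding a projective complex that surjects onto $M$, we have a complex $L$ with surjective quasi-isomorphisms onto both $M$ and $H$. By \eqref{eq:additive}, their kernels $K'$ and $K''$ satisfy $\rk K''=\alpha+\rk K'$. Now apply \eqref{eq:MK} to both sides of $[M\oplus K']=[L]=[H\oplus K'']$, and cancel $[K']$.
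\end{proof}

Write $a_M=|\Aut M|$. The Hall number $F^M_{L_1,\dots,L_r}$ counts the descending filtrations of the module $M$ whose subquotients, from the top, are $L_1,\dots,L_r$.

\subsection{Generic iHall algebras}
\label{subsec:generic}

Suppose that $Q$ is Dynkin. The indecomposable modules $M_q(\beta)$ are indexed by $\beta\in\Phi^+$. They have endomorphism ring $\bfk$, and the dimensions of the Hom spaces between them do not depend on $q$. Let $\fp$ be the set of functions $\lambda:\Phi^+\to\N$, and put $M_q(\lambda)=\bigoplus_\beta M_q(\beta)^{\oplus\lambda(\beta)}$. In dimension formulas $\lambda$ stands for $\dimv M_q(\lambda)$. Hall numbers and orders of automorphism groups are the values at $v=\sqq$ of polynomials $f^\lambda_{\lambda_1,\dots,\lambda_r}(v)$ and $a_\lambda(v)$ with integer coefficients \cite{Rin90}.

By \cite[Lemma 9.6]{LW22}, the structure constants of the Hall basis are likewise values of elements of $\Z[v^{\pm1}]$. These define the generic $\Q(v^{\frac12})$-algebra $\tH(Q,\varrho)$, with basis $\fu_\lambda*\K_\alpha$. In $\tH(Q^{\dbl},\swa)$, the element $\fu_\lambda\oplus\fu_{\mu^\diamond}$ corresponds to $M_q(\lambda)\oplus M_q(\mu)^\diamond$. By \cite{Br13} and \cite[Theorems 7.7 and 9.8]{LW22}, in the normalization of \cite{LZ25}, there are algebra isomorphisms
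\begin{equation}\label{eq:psi}
\begin{aligned}
\tpsi&:\tUi\to\tH(Q,\varrho),& B_i&\mapsto v^{-\frac12}\fu_{\alpha_i},& \tk_i&\mapsto v^{-\ell(\alpha_i)}\K_{\alpha_i},\\
\tpsi^{\dbl}&:\tU\to\tH(Q^{\dbl},\swa),& E_i&\mapsto v^{-\frac12}\fu_{\alpha_i},& K_i&\mapsto\K_{\alpha_i^\diamond},\\
&&F_i&\mapsto v^{-\frac12}\fu_{\alpha_i^\diamond},& K_i'&\mapsto\K_{\alpha_i}.
\end{aligned}
\end{equation}

\section{Hall algebra realization of the embedding and the coproduct}
\label{sec:main}

Until \S\ref{subsec:Dynkin}, the iquiver $(Q,\varrho)$ need not be Dynkin.

\subsection{Weights}

Let $X,Y\in\cc_c$. For a family of linear maps $z_h:X_{\varrho s(h)}\to Y_{t(h)}$, define $\partial z$ by taking in \eqref{eq:blocks}
\[
e=0,\qquad y_h=z_hJ+Jz_{\varrho h}.
\]
Since $J^2=c$, we have $Jy_h=y_{\varrho h}J$. Thus $\partial z\in Z(X,Y)$.

\begin{definition}\label{def:weight}
A \emph{weight} on $\cc_c$ is a function $\theta$ on isomorphism classes, with values in a $\Q(\sqq^{\frac12})$-algebra $R$, such that $\theta(0)=1$ and, for all $X,Y$, all $E\in Z(X,Y)$ and all $z$,
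\[
\theta(X)\theta(Y)=\sqq^{-n(X,Y)}\sum_{E'\in Z(X,Y)}\theta(E'),\qquad \theta(E+\partial z)=\theta(E).
\]
\end{definition}

The following observation will be used twice. Let $q$ be odd and $c$ a non-square. Let $Y=\bigoplus_iY_i$ be graded by a set with an involution $\varrho$, and let $J$ be a linear map with $JY_i\subseteq Y_{\varrho i}$ and $J^2=c$. Then
\begin{equation}\label{eq:tau}
\text{there is a graded linear automorphism $\tau$ of $Y$ with $\tau J=-J\tau$.}
\end{equation}
Indeed, if $i\ne\varrho i$, take $\tau=1$ on one of $Y_i,Y_{\varrho i}$ and $\tau=-1$ on the other. If $i=\varrho i$, then $J$ makes $Y_i$ a vector space over $\bfk(\sqrt c)$, and we take Galois conjugation of the coordinates in some basis.

\begin{lemma}\label{lem:weights}
The following functions are weights.
\begin{enumerate}
\item[(a)] For $c=0$, the function $\theta(X)=[X]\in\tH(\bfk Q,\varrho)$.
\item[(b)] For $q$ odd and $c$ a non-square, the function $\theta(X)=\sqq^{\frac12\ell(X)}\in\Q(\sqq^{\frac12})$.
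\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first condition is \eqref{eq:product}. Adding $\partial z$ to $E$ leaves $d$ unchanged. It changes $x_h$ by $z_hd+dz_{\varrho h}$, which maps $\ker d$ into $dE$. So the homology module and the rank vector do not change, and Lemma \ref{lem:normal} applies.

(b) Since $\ell$ is additive, we only need $|Z(X,Y)|=\sqq^{n(X,Y)}$. Conjugation by $J$ defines involutions $\sigma$ of $C^0=C^0(X,Y)$ and $C^1=C^1(X,Y)$, namely $\sigma(g)=J^{-1}gJ$ and $\sigma(y)_h=J^{-1}y_{\varrho h}J$. Composition with the map $\tau$ of \eqref{eq:tau} exchanges the two eigenspaces of $\sigma$. So each eigenspace has half the dimension.

In \eqref{eq:blocks}, write $e=Jg$ with $g\in C^0$. The condition $J^2=c$ says that $\sigma(g)=-g$, which leaves $|C^0|^{1/2}$ choices of $e$. For $e=0$, the condition on $y$ is $\sigma(y)=y$, which leaves $|C^1|^{1/2}$ choices. The number is the same for each $e=Jg$, because conjugation by $\left(\begin{smallmatrix}1&-g/2\\0&1\end{smallmatrix}\right)$ turns the block $0$ into the block $Jg$.
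\end{proof}

\subsection{Sums over submodules}

Fix $c\in\bfk$. For a complex $(M,d)$, the module $M\oplus\varrho M$ is an object of $\cc_c$ under $J(m,m')=(m',cm)$. Let $\Gr_c(M)$ be the set of its $J$-stable submodules $W$ such that
\begin{equation}\label{eq:Gr}
dM\oplus dM\subseteq W\subseteq\ker d\oplus\ker d.
\end{equation}
Write $\pi(m,m')=m$ and $\gamma(m)=(0,dm)$. For $J$-stable $W$, condition \eqref{eq:Gr} is equivalent to $\gamma(M)\subseteq W$ and $d\pi(W)=0$. So each $W\in\Gr_c(M)$ gives a $2$-periodic complex
\[
D(M,W)=W\oplus M^\diamond,\qquad \pi:W\to M,\quad \gamma:M\to W.
\]
The differential of $M$ and the inclusion of $W$ are recovered from $\pi$, $\gamma$ and $J$ by
\begin{equation}\label{eq:recover}
d=\pi J\gamma,\qquad w=(\pi w,\pi Jw)\quad(w\in W).
\end{equation}

\begin{proposition}\label{prop:key}
Let $\theta$ be a weight on $\cc_c$ with values in $R$. Then
\[
\omega([M])=\sum_{W\in\Gr_c(M)}\theta(W)\otimes[D(M,W)]
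\]
defines an algebra homomorphism from the twisted Hall algebra of $\cc_0$ to the tensor product $R\otimes\tH(\bfk Q^{\dbl},\swa)$.
\end{proposition}

\begin{proof}
Clearly $\omega([0])=1$. Let $A,B$ be complexes and $M\in Z(A,B)$. Each $W\in\Gr_c(M)$ has an image $U\in\Gr_c(A)$ in $A\oplus\varrho A$, and an intersection $V\in\Gr_c(B)$ with $B\oplus\varrho B$. We say that $W$ lies over $(U,V)$. Fix $U$ and $V$, and put
\[
P=Z(U,V)\times Z\big(D(A,U),D(B,V)\big),\qquad G(W,E)=\theta(W)\otimes[E]\quad\text{for }(W,E)\in P.
\]
Both entries of $(W,E)$ define a module structure on $V\oplus U$. Let $\delta(W,E)\in C^1(U,V)$ be the difference of their off-diagonal blocks. The map $\delta:P\to C^1(U,V)$ is linear.

\smallskip
\emph{Step 1. The kernel of $\delta$ is in bijection with the triples $(M,W,\xi)$, where $M\in Z(A,B)$, $W\in\Gr_c(M)$ lies over $(U,V)$, and $\xi:U\to W$ is a graded linear section.}

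Given a triple, use $\xi$ to identify $W$ with $V\oplus U$. Then $(W,D(M,W))\in\ker\delta$.

Conversely, an element of $\ker\delta$ consists of $(W,J)\in Z(U,V)$, a module $M$ on $B\oplus A$, and homomorphisms $\pi:W\to M$ and $\gamma:M\to W$ with $\pi\gamma=0$ and $\gamma\pi=0$. All these structures are block upper triangular, with the given diagonal blocks. Following \eqref{eq:recover}, define
\[
d=\pi J\gamma:M\to M,\qquad \phi=(\pi,\pi J):W\to M\oplus\varrho M.
\]
The map $d$ is twisted, has square zero, and has diagonal blocks $d_B,d_A$. Hence $M\in Z(A,B)$. The homomorphism $\phi$ commutes with $J$, and its diagonal blocks are the inclusions of $V$ and $U$. So $\phi$ is injective and $\phi(W)$ lies over $(U,V)$. Also $\phi\gamma=(0,d)$ and $d\pi=0$, so $\phi(W)\in\Gr_c(M)$. We obtain the triple $(M,\phi(W),\phi|_U)$. By \eqref{eq:recover}, the two constructions are mutually inverse.

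\smallskip
\emph{Step 2. The sum of $G$ is the same over every fiber of $\delta$.}

By Definition \ref{def:weight} and Lemma \ref{lem:weights}(a) for $Q^{\dbl}$, the function $G$ is invariant under translation by any pair $(\partial z,\partial z')$. So it suffices to write each $y\in C^1(U,V)$ as $\delta(\partial z,\partial z')$. Extend $y_h$ linearly from $U_{s(h)}$ to $A_{s(h)}\oplus A_{\varrho s(h)}$. By \eqref{eq:recover}, this gives
\[
y_h=y^1_h\pi+y^2_h\pi J,\qquad y_h^1:A_{s(h)}\to V_{t(h)},\quad y_h^2:A_{\varrho s(h)}\to V_{t(h)}.
\]
For the arrows $h$ of $Q$, take $z_h=y_h^2\pi$, $z_h'=Jy^2_{\varrho h}-y_h^1$ and $z'_{h^\diamond}=0$. Then
\[
\delta(\partial z,\partial z')_h=(z_hJ+Jz_{\varrho h})-z_h'\pi=y_h.
\]

\smallskip
\emph{Step 3.} Each $W$ has $|C^0(U,V)|$ sections $\xi$. So by \eqref{eq:product} and Step 1, the terms of $\omega([A]*[B])$ lying over $(U,V)$ add up to
\[
\frac{\sqq^{-n(A,B)}}{|C^0(U,V)|}\sum_{\ker\delta}G
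=\frac{\sqq^{-n(A,B)}}{|C^0(U,V)|\,|C^1(U,V)|}\sum_{P}G
=\sqq^{-n(A,B)-2n(U,V)}\sum_PG,
\]
where the first equality is Step 2. Since $n(D(A,U),D(B,V))=n(A,B)+n(U,V)$, the right side equals $\theta(U)\theta(V)\otimes[D(A,U)]*[D(B,V)]$. Summing over $U$ and $V$ gives $\omega([A]*[B])=\omega([A])\,\omega([B])$.
\end{proof}

\subsection{The embedding and the coproduct over a finite field}

For a module $N$, let $p_c(N)$ be the number of twisted maps $j:N\to N$ with $j^2=c$. The sums in the next theorem run over isomorphism classes of modules.

\begin{theorem}\label{thm:finite}
Let $(Q,\varrho)$ be an iquiver.

{\rm(1)} Let $q$ be odd and $c$ a non-square. There is an injective algebra homomorphism $\tO:\tH(\bfk Q,\varrho)\to\tH(\bfk Q^{\dbl},\swa)$ such that, for $\alpha\in\Z^\I$ and any module $M$,
\begin{align*}
\tO([\K_\alpha])&=\sqq^{\ell(\alpha)}[\K_{\varrho\alpha}]*[\K_{\alpha^\diamond}],\\
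\tO([M])&=\sum_{L_1,N,L_2}\sqq^{\Eu{L_1-\varrho L_2,N+L_2}+\ell(L_2)+\frac12\ell(N)}F^M_{L_1,N,L_2}\,p_c(N)\,[\varrho L_2\oplus L_1^\diamond]*[\K_{N+L_2}].
\end{align*}

{\rm(2)} For any $q$, there is an algebra homomorphism $\tD:\tH(\bfk Q,\varrho)\to\tH(\bfk Q,\varrho)\otimes\tH(\bfk Q^{\dbl},\swa)$ such that
\begin{align*}
\tD([\K_\alpha])&=[\K_\alpha]\otimes[\K_{\varrho\alpha}]*[\K_{\alpha^\diamond}],\\
\tD([M])&=\sum_{L_1,L_2,L_3,N}\sqq^{\Eu{L_2,\varrho\kappa-\kappa}+\Eu{L_1-\varrho L_3,\kappa'}}F^M_{L_1,N,L_2,\varrho N,L_3}\,a_N\\
&\hspace{3cm}\cdot\big([L_2]*[\K_\kappa]\big)\otimes\big([\varrho L_3\oplus L_1^\diamond]*[\K_{\kappa'}]\big),
\end{align*}
where $\kappa=\dimv(\varrho L_3\oplus N)$ and $\kappa'=\dimv(L_2\oplus L_3\oplus N\oplus\varrho N)$.
\end{theorem}

\begin{proof}
Let $\omega$ be the homomorphism of Proposition \ref{prop:key}, for the weight (b) of Lemma \ref{lem:weights} in part (1) and the weight (a) in part (2).

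We first pass to the iHall algebra. Let $M$ be a complex with homology $H$ and rank vector $\alpha$. The map $W\mapsto\overline W=W/(dM\oplus dM)$ is a bijection $\Gr_c(M)\to\Gr_c(H)$. The complex $D(M,W)$ has the same homology as $D(H,\overline W)$, and its rank vector is larger by $\varrho\alpha+\alpha^\diamond$. In part (1), $\ell(W)=\ell(\overline W)+2\ell(\alpha)$. In part (2), the complex $(W,J)$ has the same homology as $(\overline W,J)$, and its rank vector is larger by $\alpha$.

By Lemma \ref{lem:normal}, it follows that $\omega([M])$ depends only on $H$ and $\alpha$. So $\omega$ respects the relations $[L]=[K\oplus M]$, by \eqref{eq:additive}. When $H=0$ there is just one $W$, and $\omega([M])$ is the invertible element given in the statement as the image of $[\K_\alpha]$. Hence $\omega$ induces a homomorphism on $\tH(\bfk Q,\varrho)$ with the stated values on all $[\K_\alpha]$.

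Now let $M$ be a module. A submodule $W\subseteq M\oplus\varrho M$ determines four submodules of $M$:
\begin{align*}
W_1&=\{m\mid (m,m')\in W\text{ for some }m'\},& W_2&=\{m\mid(m,0)\in W\},\\
W_3&=\{m'\mid (m,m')\in W\text{ for some }m\},& W_4&=\{m'\mid(0,m')\in W\}.
\end{align*}
By Goursat's lemma, giving $W$ is the same as giving $W_1\supseteq W_2$, $W_3\supseteq W_4$, and a twisted bijection $j:W_1/W_2\to W_3/W_4$; the submodule $W$ is the preimage of the graph of $j$. We have $\dimv W=\dimv W_1+\varrho\dimv W_4$. If $W$ is $J$-stable, then $D(M,W)$ has homology $\varrho W_4\oplus(M/W_1)^\diamond$ and rank vector $\dimv W_1$. So Lemma \ref{lem:normal} gives
\begin{equation}\label{eq:D}
[D(M,W)]=\sqq^{\Eu{M/W_1-\varrho W_4,\,W_1}}[\varrho W_4\oplus(M/W_1)^\diamond]*[\K_{W_1}].
\end{equation}

(1) For $c\ne0$, the submodule $W$ is $J$-stable exactly when $W_1=W_3$, $W_2=W_4$ and $j^2=c$. Let $L_1,N,L_2$ be the subquotients of $M\supseteq W_1\supseteq W_2\supseteq0$. There are $p_c(N)$ choices of $j$, and $\ell(W)=\ell(N)+2\ell(L_2)$. The formula now follows from \eqref{eq:D}.

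For injectivity, project $\tO([M]*[\K_\alpha])$ onto the span of the Hall basis elements of the form $[X^\diamond]*[\K_{\varrho\beta}]*[\K_{\beta^\diamond}]$. Only the term with $N=L_2=0$ survives, and it is $\sqq^{\ell(\alpha)}[M^\diamond]*[\K_{\varrho\alpha}]*[\K_{\alpha^\diamond}]$. These elements are linearly independent.

(2) For $c=0$, the submodule $W$ is $J$-stable exactly when $W_3\subseteq W_2$. Then the filtration $M\supseteq W_1\supseteq W_2\supseteq W_3\supseteq W_4\supseteq0$ has subquotients of the form $L_1,N,L_2,\varrho N,L_3$, and there are $a_N$ choices of $j$. On $W$, the map $J$ has kernel $W_2\oplus0$ and image $W_3\oplus0$. So $(W,J)$ has homology $L_2$ and rank vector $\kappa$, while $\dimv W_1=\kappa'$. Apply Lemma \ref{lem:normal} and \eqref{eq:D}.
\end{proof}

\subsection{Dynkin iquivers}
\label{subsec:Dynkin}

Let $Q$ be Dynkin. To state the formulas of \cite{LZ25}, we recall their notation. Let $\Phi_0^+$ be the set of $\varrho$-fixed positive roots, let $\Phi_1^+=\Phi^+\setminus\Phi_0^+$, and set
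\[
\cf=\{\nu\in\fp\mid\varrho\nu=\nu,\text{ and $\nu(\beta)$ is even for }\beta\in\Phi_0^+\}.
\]
For $\nu\in\cf$, write $\nu=2\nu_f+\nu_c$, with $\nu_f$ supported on $\Phi_0^+$ and $\nu_c$ on $\Phi_1^+$. (The subscript of $\nu_c$ is a label, unrelated to the scalar $c$.) Put
\[
\{\lambda,\mu\}=\dim\Hom(M_q(\lambda),M_q(\mu))+\dim\Hom(M_q(\mu),M_q(\lambda)).
\]

Let $\gl_m(t)=\prod_{k=0}^{m-1}(t^m-t^k)$, so that $\gl_m(q)=|\GL_m(\F_q)|$. The radical of $\End M_q(\lambda)$ has dimension
\[
r(\lambda)=\sum_{\beta\ne\beta'}\lambda(\beta)\lambda(\beta')\dim\Hom(M_q(\beta),M_q(\beta')),
\]
and $a_\lambda(v)=v^{2r(\lambda)}\prod_\beta\gl_{\lambda(\beta)}(v^2)$. For $\nu\in\cf$, the polynomial $a_{\nu_c}(v)$ therefore has the monic square root
\[
b_{\nu_c}(v)=v^{r(\nu_c)}\prod_{\beta\in\Phi_1^+/\varrho}\gl_{\nu(\beta)}(v^2).
\]
Since $r(\nu)=4r(\nu_f)+r(\nu_c)+2\{\nu_f,\nu_c\}$, we get
\begin{equation}\label{eq:p}
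p_\nu(v):=v^{2\{\nu_f,\nu_c\}}\frac{a_{2\nu_f}(v)}{a_{\nu_f}(v^2)}\,b_{\nu_c}(v)
=v^{r(\nu)}\prod_{\beta\in\Phi_0^+}\frac{\gl_{\nu(\beta)}(v^2)}{\gl_{\nu(\beta)/2}(v^4)}\prod_{\beta\in\Phi_1^+/\varrho}\gl_{\nu(\beta)}(v^2).
\end{equation}
This lies in $\Z[v]$, because $\gl_{2m}(t)/\gl_m(t^2)=\prod_{k=1}^m(t^{2m}-t^{2k-1})$.

\begin{lemma}\label{lem:count}
Let $q$ be odd and $c$ a non-square. Then $p_c(M_q(\nu))=p_\nu(\sqq)$ if $\nu\in\cf$, and $p_c(M_q(\nu))=0$ otherwise.
\end{lemma}

\begin{proof}
We first choose twisted bijections $\eta_\beta:M_q(\beta)\to M_q(\varrho\beta)$ with $\eta_{\varrho\beta}\eta_\beta=1$. This is clearly possible for $\beta\in\Phi_1^+$. For $\beta=(d_i)\in\Phi_0^+$, any choice has a scalar square $\eta_\beta^2=\epsilon$. In $1=\sum_id_i^2-\sum_hd_{s(h)}d_{t(h)}$, the terms not fixed by $\varrho$ come in equal pairs. So $d_i$ is odd for some $i\in\I_0$. Taking determinants at this vertex shows that $\epsilon^{d_i}$, and hence $\epsilon$, is a square. We can thus rescale $\eta_\beta$ to make $\epsilon=1$.

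Write $N=M_q(\nu)=\bigoplus_\beta M_q(\beta)\otimes N_\beta$. We may assume $\varrho\nu=\nu$, since otherwise $N$ has no twisted bijection. Let $\fr$ be the radical of $\End N$, so that $\Aut N=\prod_\beta\GL(N_\beta)\ltimes(1+\fr)$. Each twisted bijection of $N$ is then uniquely of the form
\[
j=j_0u,\qquad j_0=\bigoplus_\beta\eta_\beta\otimes j_\beta,\qquad j_\beta:N_\beta\xrightarrow{\ \sim\ }N_{\varrho\beta},\qquad u\in1+\fr.
\]
The automorphism $\sigma(x)=j_0^{-1}xj_0$ of $\End N$ preserves $\fr$, and $j^2=j_0^2\,\sigma(u)u$. So $j^2=c$ if and only if $j_{\varrho\beta}j_\beta=c$ for all $\beta$ and $\sigma(u)u=1$.

Consider the first condition. For an orbit $\{\beta,\varrho\beta\}\subseteq\Phi_1^+$, it has $\gl_{\nu(\beta)}(q)$ solutions. For $\beta\in\Phi_0^+$, its solutions are the structures of a $\bfk(\sqrt c)$-vector space on $N_\beta$. There are none if $\nu(\beta)$ is odd, and $\gl_{2m}(q)/\gl_m(q^2)$ if $\nu(\beta)=2m$.

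Fix such a $j_0$. The Cayley transform $x\mapsto(1+x)(1-x)^{-1}$ is a bijection $\fr\to1+\fr$, and it turns $\sigma(u)u=1$ into $\sigma(x)=-x$. By \eqref{eq:tau}, applied to $\bigoplus_\beta N_\beta$, some $\tau\in\prod_\beta\GL(N_\beta)$ anticommutes with $j_0$. Left multiplication by $\tau$ exchanges the two eigenspaces of the involution $\sigma$ on $\fr$. So there are $|\fr|^{1/2}=\sqq^{r(\nu)}$ choices of $u$. The product of these counts is \eqref{eq:p}.
\end{proof}

We can now prove the theorems of Lu and Zhao.

\begin{theorem}\label{thm:main}
Let $(Q,\varrho)$ be a Dynkin iquiver.

{\rm(1)} There is an injective $\Q(v^{\frac12})$-algebra homomorphism $\tO:\tH(Q,\varrho)\to\tH(Q^{\dbl},\swa)$ with $\tO(\K_\alpha)=v^{\ell(\alpha)}\K_{\varrho\alpha}*\K_{\alpha^\diamond}$ and
\[
\tO(\fu_\lambda)=\sum_{\lambda_1,\lambda_2\in\fp,\ \nu\in\cf}v^{\Xi}f^\lambda_{\lambda_1,\nu,\lambda_2}(v)\,\frac{a_{2\nu_f}(v)}{a_{\nu_f}(v^2)}\,b_{\nu_c}(v)\,(\fu_{\varrho\lambda_2}\oplus\fu_{\lambda_1^\diamond})*\K_{\nu+\lambda_2},
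\]
where $\Xi=\Eu{\lambda_1-\varrho\lambda_2,\nu+\lambda_2}+\ell(\lambda_2)+\frac12\ell(\nu)+2\{\nu_f,\nu_c\}$.

{\rm(2)} There is a $\Q(v^{\frac12})$-algebra homomorphism $\tD:\tH(Q,\varrho)\to\tH(Q,\varrho)\otimes\tH(Q^{\dbl},\swa)$ with $\tD(\K_\alpha)=\K_\alpha\otimes\K_{\varrho\alpha}*\K_{\alpha^\diamond}$ and
\begin{align*}
\tD(\fu_\lambda)=\sum_{\lambda_1,\lambda_2,\lambda_3,\nu\in\fp}&v^{\Xi'}f^\lambda_{\lambda_1,\nu,\lambda_2,\varrho\nu,\lambda_3}(v)\,a_\nu(v)\\
&\cdot\big(\fu_{\lambda_2}*\K_{\varrho\lambda_3+\nu}\big)\otimes\big((\fu_{\varrho\lambda_3}\oplus\fu_{\lambda_1^\diamond})*\K_{\lambda_2+\lambda_3+\nu+\varrho\nu}\big),
\end{align*}
where
\begin{align*}
\Xi'={}&\Eu{\lambda_1,\lambda_2+\lambda_3}+\Eu{\lambda_2,\lambda_3}+\Eu{\lambda_3,\varrho\lambda_3}-(\lambda_2+\lambda_3,\varrho\lambda_3)\\
&+\Eu{\lambda_1-\lambda_3,\nu+\varrho\nu}-\Eu{\lambda_2,\nu-\varrho\nu}.
\end{align*}

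{\rm(3)} The following diagrams commute:
\[
\xymatrix{\tUi\ar[r]^{\imath}\ar[d]_{\tpsi}&\tU\ar[d]^{\tpsi^{\dbl}}\\
\tH(Q,\varrho)\ar[r]^-{\tO}&\tH(Q^{\dbl},\swa)}
\qquad
\xymatrix{\tUi\ar[r]^-{\Delta\circ\imath}\ar[d]_{\tpsi}&\tUi\otimes\tU\ar[d]^{\tpsi\otimes\tpsi^{\dbl}}\\
\tH(Q,\varrho)\ar[r]^-{\tD}&\tH(Q,\varrho)\otimes\tH(Q^{\dbl},\swa).}
\]
\end{theorem}

\begin{proof}
Define a linear map $\tO$ by sending $\fu_\lambda*\K_\alpha$ to the product of the stated images, and define $\tD$ in the same way. By \eqref{eq:p}, their matrix coefficients lie in $\Z[v^{\pm\frac12}]$. For odd $q$, they specialize at $v=\sqq$ to the homomorphisms of Theorem \ref{thm:finite}. For $\tO$ this is Lemma \ref{lem:count}. For $\tD$ it is the equality
\[
\Xi'=\Eu{\lambda_2,\lambda_3+\varrho\nu-\varrho\lambda_3-\nu}+\Eu{\lambda_1-\varrho\lambda_3,\lambda_2+\lambda_3+\nu+\varrho\nu},
\]
which follows by expanding and using $\Eu{\varrho\lambda_3,\nu+\varrho\nu}=\Eu{\lambda_3,\nu+\varrho\nu}$. Multiplicativity on a pair of basis elements amounts to finitely many identities between Laurent polynomials. These hold at infinitely many values of $v$, so they hold identically.

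No arrow joins $i$ to $\varrho i$, as $Q$ has no oriented cycles. Hence $\Eu{\varrho\alpha_i,\alpha_i}=\ell(\alpha_i)$, and the formulas give
\begin{align*}
\tO(\fu_{\alpha_i})&=\fu_{\alpha_i^\diamond}+\fu_{\varrho\alpha_i}*\K_{\alpha_i},\\
\tD(\fu_{\alpha_i})&=1\otimes\fu_{\alpha_i^\diamond}+\fu_{\alpha_i}\otimes\K_{\alpha_i}+v^{-\ell(\alpha_i)}\K_{\varrho\alpha_i}\otimes\fu_{\varrho\alpha_i}*\K_{\alpha_i}.
\end{align*}
Under \eqref{eq:psi}, these and the formulas for $\K_{\alpha_i}$ become \eqref{eq:B} and \eqref{eq:DB}. So both diagrams commute on generators, which proves (3). The first diagram shows that $\tO$ is injective.
\end{proof}

\begin{remark}
The functional of \cite{LZ25} has the values $\chi(\fu_\nu)=v^{\frac12\ell(\nu)}p_\nu(v)$ for $\nu\in\cf$, and vanishes on the other $\fu_\nu$. Lemma \ref{lem:count} explains why automorphism groups over $\F_{q^2}$ occur in it. For $\varrho=\mathrm{Id}$, the number $p_c(N)$ counts the ways of making $N$ a representation of $Q$ over $\F_{q^2}=\bfk(\sqrt c)$.
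\end{remark}

\section{Integral forms}
\label{sec:integral}

Let $Q$ be Dynkin and $\cz=\Z[v^{\pm\frac12}]$. As in \cite[\S5]{LZ25}, let $\tUi_\cz$ and $\tU_\cz$ be the preimages, under $\tpsi$ and $\tpsi^{\dbl}$, of the $\cz$-spans of the Hall bases. The matrix coefficients of $\tO$ and $\tD$ lie in $\cz$, as noted in the proof of Theorem \ref{thm:main}. This recovers the integrality result of Lu and Zhao.

\begin{corollary}
We have $\imath(\tUi_\cz)\subseteq\tU_\cz$ and $\Delta(\tUi_\cz)\subseteq\tUi_\cz\otimes_\cz\tU_\cz$.
\end{corollary}

\end{document}
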